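\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathbf I}
\newcommand{\XX}{\mathfrak X}
\newcommand{\op}{\mathbin{\triangleright}}
\newcommand{\hq}{/\!\!/}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Orb}{Orb}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bi}[1]{\textbf{\textit{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
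\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Homotopy types of self-distributive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of a shelf, i.e., of a set with a self-distributive operation, is the cohomology of its rack space. A finite shelf has the same cohomology as one of its sub-racks. We show that infinite shelves go as far beyond racks as monoids go beyond groups. We describe the rack space of any shelf in terms of its translation monoid, and determine exactly which homotopy types occur. They include the rack spaces of all topological racks and the exteriors of all knots, in every dimension. We also compute the cohomology of the injection shelf. As an application, we extend the coloring and cocycle invariants of framed links from racks to arbitrary shelves. Unlike rack colorings, shelf colorings detect the unknot in every dimension.
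\end{abstract}

\section{Introduction}

By a \bi{shelf} we mean a set~$S$ with an operation~$\op$ that distributes over itself on the left:
\begin{equation}\label{E:SD}
a \op (b \op c) = (a \op b) \op (a \op c).
\end{equation}
Equivalently, every translation $\tau_a\colon b \mapsto a \op b$ is an endomorphism of~$S$. These maps generate the \bi{translation monoid} of~$S$. When they are all bijective, $S$ is a \bi{rack}. In knot theory, relation~\eqref{E:SD} accounts for the third Reidemeister move and bijectivity for the second. This is why link diagrams are traditionally colored by racks only.

Several important shelves are nevertheless far from being racks. Two families will serve as our test cases.

\begin{enumerate}
\item The \bi{Laver table}~$A_n$ is the only shelf structure on $\{1,\ldots,2^n\}$ with $a \op 1 \equiv a+1 \pmod{2^n}$. It originates in the theory of large cardinals; see~\cite{DehLaver}.
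\item Let~$\MM$ be the monoid of injections $\NN \to \NN$. For $a,b \in \MM$, put
\begin{equation}\label{E:Inj}
(a \op b)(x) = \begin{cases} aba^{-1}(x) & \text{if } x \in a(\NN),\\ x & \text{otherwise.}\end{cases}
\end{equation}
The non-surjective elements of~$\MM$ form Patrick Dehornoy's \bi{injection shelf}~\cite{DehShift}.
\end{enumerate}

The \bi{cohomology} $H^\bullet(S,A)$ of a shelf, with coefficients in an abelian group~$A$, is computed from the maps $\phi\colon S^{\times k} \to A$ and the differential
\begin{align}
(d\phi)(a_1, \ldots, a_{k+1}) = \sum_{i=1}^{k} (-1)^{i-1} \big(& \phi(a_1,\ldots,a_{i-1},a_i \op a_{i+1}, \ldots, a_i \op a_{k+1})\label{E:Diff}\\
& - \phi(a_1,\ldots,a_{i-1},a_{i+1}, \ldots,a_{k+1})\big).\notag
\end{align}
This is the cellular cochain complex of the \bi{rack space}~$X_S$ of Fenn, Rourke, and Sanderson~\cite{FRS}.\footnote{The usual notation is $BS$. We reserve the letter~$B$ for classifying spaces of monoids and groups.} The cocycles of a rack produce invariants of knotted curves and surfaces~\cite{CJKLS,FRS}. The Betti numbers of finite racks were found by Etingof and Gra\~na~\cite{EG}, and the homotopy theory of simplicial racks was initiated by Lawson and Szymik~\cite{LS}.

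Much less is known about \bi{shelves that are not racks}. Having ordered the braid groups with their help~\cite{DehOrder}, Dehornoy asked for further topological uses of such shelves, and of Laver tables in particular~\cite{DehLaver}. The obstacle is that their colorings and cocycles give invariants of positive braids only. After the low-degree computations of~\cite{DehLeb}, Victoria Lebed~\cite{Lebed} determined the cohomology of all finite monogenic shelves. She also proved that every finite shelf retracts onto a rack, its \emph{rack type}, with the same cohomology. This leaves two basic questions. Does the cohomology of shelves ever go beyond that of racks? And can a general shelf say anything about links? We answer both in the affirmative.

In Section~\ref{S:Aug}, we express the rack space of an arbitrary shelf through classifying spaces of monoids. For trivial racks, this is the equivalence $X_S \simeq \Omega(\bigvee_S S^2)$ of~\cite{FRS}. For conjugation racks, the description is essentially contained in the work on Hurwitz spaces \cite{EVW,RW}. Our proof uses a topological monoid that Clauwens~\cite{Clauwens} introduced for racks. In Section~\ref{S:Inj}, we deduce the cohomology of the injection shelf, and see that the reduction to racks fails for infinite shelves.

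Section~\ref{S:Real} contains the main result, which says that it fails as completely as possible. The model is Dusa McDuff's theorem that every connected space is homotopy equivalent to the classifying space of a discrete monoid~\cite{McDuff}. That theorem does not apply directly, since the translations of a shelf obey the strong commutation rule $\tau_a\tau_b = \tau_{a \op b}\tau_a$. We combine instead the Kan--Thurston theorem~\cite{KT} with the ability of injections to perform plus constructions, an idea familiar in stable homotopy theory (cf.~\cite{Schl}). In Section~\ref{S:Links}, we attach to a link and a shelf a \bi{space of colorings}. Our results can be stated as follows.

\begin{theoremA}
\leavevmode
\begin{enumerate}
\item Let $S$ be a shelf with translation monoid~$T$, and let $S \hq T$ be the homotopy orbit space. Then $X_S$ is the homotopy fiber of an inclusion $BT \hookrightarrow BT \cup (S \hq T) \times D^2$.
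\item A connected CW complex~$X$ is homotopy equivalent to the rack space of a shelf if and only if there are a CW complex~$E$ and a map $\partial\colon E \times S^1 \to X$ such that $X \cup_\partial E \times D^2$ is contractible. This covers the rack space of every topological rack, and the exterior of every smooth knot $S^n \subset S^{n+2}$.
\item Every shelf~$S$ and every class in $H^{n+1}(S,A)$ define an invariant of closed framed $n$-dimensional links in~$\mathbb R^{n+2}$. For racks and classical links, this is the usual cocycle invariant. Shelf colorings detect the topological unknot for every $n \ge 1$, whereas rack colorings fail to do so for $n \ge 3$.
\end{enumerate}
\end{theoremA}

The shelves we construct are infinite, and this is unavoidable: for a finite shelf, our invariants are those of its rack type. In particular, they extract no knot-theoretic information from Laver tables.

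\section{Cohomology of shelves with a full augmentation}\label{S:Aug}

This section compares the rack space of a shelf with the classifying space of a monoid acting on it. Spaces are compactly generated and have CW homotopy type, except for mapping spaces, which we consider up to weak equivalence. We write $S^1 = [0,1]/(0=1)$.

The comparison respects an additional structure, modeled on the exterior of a framed link.

\begin{definition}
A \emph{peripheral system} $\XX = (X,E,\partial)$ consists of a pointed connected space~$X$, a space~$E$, and a map $\partial\colon E \times S^1 \to X$. We put $p = \partial(-,0)\colon E \to X$. The \emph{filling} of~$\XX$ is
\[ Y(\XX) = X \cup_\partial E \times D^2. \]
A \emph{morphism} $\XX \to \XX'$ is a triple $(f,e,h)$, where $f\colon X \to X'$ is a pointed map, $e\colon E \to E'$ is a map, and $h$ is a homotopy from $f\partial$ to $\partial'(e \times \Id)$. It is an \emph{equivalence} if $f$ and~$e$ are homotopy equivalences. It is \emph{cartesian} if the induced map from~$E$ to the homotopy pullback $X \times^h_{X'} E'$ is a homotopy equivalence.
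\end{definition}

\begin{lemma}\label{L:Cube}
Let $\XX \to \XX'$ be a cartesian morphism, and let $Y \to Y'$ be the induced map of fillings. Then
\[ X \simeq X' \times^h_{Y'} Y \qquad\text{and}\qquad E \simeq E' \times^h_{Y'} Y. \]
In particular, if $Y$ is contractible, then $X$ is the homotopy fiber of $X' \to Y'$. If $Y'$ is contractible as well, then the morphism is an equivalence.
\end{lemma}

\begin{proof}
The filling $Y$ is the homotopy pushout of $X \leftarrow E \times S^1 \to E$. Our morphism maps this diagram to the corresponding one for~$\XX'$. The square formed by the two projections $E \times S^1 \to E$ and $E' \times S^1 \to E'$ is a homotopy pullback. So is the square formed by $\partial$ and~$\partial'$. Indeed, the map $E \times S^1 \to X \times^h_{X'} (E' \times S^1)$ lies over the connected space~$S^1$, and by assumption it is an equivalence on the fibers over~$0$. Mather's first cube theorem~\cite{Mather} says that, in this situation, the two remaining squares are homotopy pullbacks too.
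\end{proof}

\begin{definition}
An \emph{augmentation} of a shelf~$S$ consists of a monoid~$N$, a left action of~$N$ on the set~$S$, and a map $\varepsilon\colon S \to N$ such that
\begin{align}
\varepsilon(a) \cdot b &= a \op b, \label{E:Aug1}\\
m\,\varepsilon(a) &= \varepsilon(m \cdot a)\,m \label{E:Aug2}
\end{align}
for all $a,b \in S$ and $m \in N$. It is \emph{full} if the quotient of~$N$ by the relations $\varepsilon(a)=1$ is a group.
\end{definition}

The translation monoid, with $\varepsilon(a)=\tau_a$, is a full augmentation of any shelf. For a rack one can also take the \emph{structure group}, generated by~$S$ with the relations $ab=(a \op b)a$. Conversely, given an $N$-set~$S$ and a map~$\varepsilon$ satisfying~\eqref{E:Aug2}, formula~\eqref{E:Aug1} defines a self-distributive operation.

Fix an augmentation. For a left $N$-set~$Z$, let $X_S(Z)$ be the space of words
\[ [a_1,t_1] \cdots [a_k,t_k]\, z, \qquad a_i \in S,\ t_i \in [0,1],\ z \in Z, \]
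modulo the following rules. A letter $[a,0]$ is erased. A letter $[a,1]$ is replaced with~$\varepsilon(a)$, which is moved to the right by means of
\begin{equation}\label{E:Move}
m\,[b,t] = [m \cdot b,t]\,m \qquad (m \in N)
\end{equation}
and then applied to~$z$. By~\eqref{E:Aug2}, this is a CW complex with one $k$-cube for each element of $S^{\times k} \times Z$. Three cases are of interest.
\begin{itemize}
\item $X_S = X_S(\pt)$ is the rack space. Its cellular differential is~\eqref{E:Diff}.
\item $E_S = X_S(S)$ comes with the map $\partial_S\colon E_S \times S^1 \to X_S$, $(w\,a,\,t) \mapsto w\,[a,t]$, where $w$ is a word in bracketed letters. The peripheral system $\XX_S = (X_S,E_S,\partial_S)$ depends on the shelf only, and does so functorially.
\item $L = X_S(N)$ is a topological monoid under concatenation and~\eqref{E:Move}. It is a free right $N$-CW complex, and $X_S(Z) = L \times_N Z$. The monoid $\pi_0 L$ is the quotient of~$N$ by the relations $\varepsilon(a)=1$.
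\end{itemize}

\begin{lemma}\label{L:Fill}
For any shelf~$S$, the following holds.
\begin{enumerate}
\item The filling $Y(\XX_S)$ is contractible.
\item Every translation~$\tau_a$ induces self-maps of $X_S$ and~$E_S$ homotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_k \subseteq Y(\XX_S)$ be the union of the $k$-skeleton of~$X_S$ and the product of the $(k-1)$-skeleton of~$E_S$ with~$D^2$. Then $Y_0$ is a point. One passes from $Y_{k-1}$ to~$Y_k$ by attaching a copy of $[0,1]^{k-1} \times D^2$ for each element of~$S^{\times k}$; the subset $[0,1]^{k-1} \times S^1$ of this copy provides the corresponding $k$-cube of~$X_S$. The copy is attached along
\[ \partial([0,1]^{k-1}) \times D^2 \;\cup\; [0,1]^{k-1} \times \{0\}, \qquad \text{where } 0 \in S^1, \]
and it deformation retracts onto this subspace. Point~1 follows. In Point~2, the homotopy is $(x,t) \mapsto [a,t]\,x$.
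\end{proof}

An augmentation yields a second peripheral system. For a right $N$-space~$W$ and a left $N$-set~$Z$, let $B(W,N,Z)$ be the classifying space of the topological category with objects $(w,z) \in W \times Z$ and arrows
\[ m\colon (wm,z) \longrightarrow (w,m \cdot z), \qquad m \in N. \]
Put $Z \hq N = B(\pt,N,Z)$, so that $BN = \pt \hq N$. Relation~\eqref{E:Aug2} says that $\varepsilon$ is a natural transformation from the projection functor $S \hq N \to BN$ to itself. It therefore defines a map $\partial_N\colon (S \hq N) \times S^1 \to BN$. We set $\XX_{N,S} = (BN,\, S \hq N,\, \partial_N)$.

\begin{theorem}\label{T:Fiber}
Let $S$ be a shelf with a full augmentation~$N$. Then there is a cartesian morphism $\XX_S \to \XX_{N,S}$. Consequently, $X_S$ is the homotopy fiber of the inclusion
\[ BN \hookrightarrow Y(\XX_{N,S}) = BN \cup (S \hq N) \times D^2. \]
If $Y(\XX_{N,S})$ is contractible, then $\XX_S$ and $\XX_{N,S}$ are equivalent.
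\end{theorem}

\begin{proof}
For a left $N$-set~$Z$, consider the natural maps
\[ X_S(Z) = L \times_N Z \;\overset{q}{\longleftarrow}\; B(L,N,Z) \;\overset{r}{\longrightarrow}\; Z \hq N. \]
The map~$q$ is a homotopy equivalence. Indeed, $B(N,N,Z) \to Z$ is one, and $L$ is built from free $N$-cells. Since $\pi_0L$ is a group, every $m \in N$ acts on~$L$ by a homotopy equivalence. Now the homotopy colimit of a diagram of homotopy equivalences is a quasi-fibration over the classifying space of the index category \cite[\S 1]{Quillen}. So the homotopy fiber of~$r$ over any $z \in Z$ is~$L$.

Let us turn the pair $B(L,N,\pt)$, $B(L,N,S)$ into a peripheral system~$\XX'$. For $t \in [0,1]$, put $F_t(\ell,a) = \ell\,[a,t] \in L$. By~\eqref{E:Move},
\[ F_t(\ell m,a) = F_t(\ell,m \cdot a)\,m. \]
Hence $F_t$ becomes a functor between the two underlying categories if it sends each arrow labeled~$m$ to an arrow labeled~$m$. By~\eqref{E:Aug2}, the arrows
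\[ \varepsilon(a)\colon\; F_1(\ell,a) = \ell\,\varepsilon(a) \longrightarrow \ell = F_0(\ell,a) \]
form a natural transformation. Define~$\partial'$ as the homotopy~$(F_t)$, followed by the homotopy given by this natural transformation.

The map~$q$ turns the first of these homotopies into~$\partial_S$ and makes the second one constant. The map~$r$ makes the first one constant and turns the second into~$\partial_N$. Reparametrizing the circle, we obtain morphisms $\XX_S \leftarrow \XX' \to \XX_{N,S}$. The left one is an equivalence, so it can be reversed. The right one is cartesian, since the projection $S \to \pt$ induces the identity of~$L$ on the homotopy fibers of~$r$. The remaining assertions follow from Lemmas \ref{L:Cube} and~\ref{L:Fill}.
\end{proof}

This proves Point~1 of Theorem~A. Here is a first computational consequence.

\begin{corollary}\label{C:Acyclic}
Let $S$ be a shelf with translation monoid~$T$, and let $\FF$ be a field. If $BT$ has the $\FF$-homology of a point, then
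\[ H_k(S,\FF) \;\cong\; \bigoplus_{j=0}^{k} H_{k-j}\big((S \hq T)^{\times j},\FF\big) \qquad\text{for all } k \ge 0. \]
\end{corollary}

\begin{proof}
Take $N=T$, and put $E = S \hq T$ and $Y = Y(\XX_{T,S})$. Both $L$ and $\Omega Y$ are the homotopy fiber of $X_S \to BT$. The monoid~$L$ is connected, so $Y$ is simply connected and $T$ acts trivially on the homology of~$L$. The Serre spectral sequence gives $H_\bullet(X_S,\FF) \cong H_\bullet(\Omega Y,\FF)$. The collapse $Y \to Y/BT = \Sigma^2E_+$ is an $\FF$-homology isomorphism of simply connected spaces, hence remains one after looping. It remains to use the James splitting \cite[\S 4.J]{Hatcher}
\begin{equation}\label{E:James}
\Sigma\,\Omega\Sigma^2E_+ \;\simeq\; \Sigma \bigvee_{j \ge 1} \Sigma^j (E^{\times j})_+ . \qedhere
\end{equation}
\end{proof}

\begin{example}
Suppose that $S$ has a \emph{semi-strong projector} over~$\FF$ in the sense of~\cite{Lebed}. This is an element~$P$ of the monoid algebra~$\FF T$, with coefficient sum~$1$, such that $P\tau_a=P$ for all~$a$. It is an idempotent, so the trivial right module $\FF \cong P\,\FF T$ is projective. Thus $H_\bullet(Z \hq T,\FF) = \operatorname{Tor}_\bullet^{\FF T}(\FF,\FF Z)$ vanishes in positive degrees for every~$Z$. Writing $\Orb(S) = \pi_0(S \hq T)$ for the set of orbits, we get $H^k(S,\FF) \cong \FF^{\Orb(S)^{\times k}}$. Over fields, this recovers the formulas of~\cite{EG} and \cite[Theorem~1]{Lebed}, without the left invariance of~$P$ required there.
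\end{example}

\section{Cohomological aspects of injection shelves}\label{S:Inj}

Formula~\eqref{E:Inj} defines an action $m \cdot a = m \op a$ of the monoid~$\MM$ on itself, with $ma = (m \op a)m$. So every $\MM$-stable subset of~$\MM$ is a shelf augmented over~$\MM$ by the inclusion. The first point of the next lemma is well known; see \cite{Schwede}.

\begin{lemma}\label{L:M}
\leavevmode
\begin{enumerate}
\item The space $B\MM$ is contractible.
\item If $\alpha \in \MM$ misses infinitely many values, then for every $m \in \MM$ there is a permutation $\sigma \in \Sym(\NN)$ with $\alpha m = \sigma\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u(x)=2x$ and $v(x)=2x+1$. The map $\Phi(m) = u \op m$ is an endomorphism of~$\MM$ satisfying $um = \Phi(m)u$ and $v = \Phi(m)v$. So $u$ and~$v$ are natural transformations to~$\Phi$ from the identity functor and from the constant functor respectively. This gives Point~1. In Point~2, the images of $\alpha$ and~$\alpha m$ both have countably infinite complements. Hence $\alpha(x) \mapsto \alpha m(x)$ extends to a permutation.
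\end{proof}

A \emph{type} is a fixed-point-free injective self-map~$\theta$ of a countably infinite set, considered up to isomorphism. Let $\Aut(\theta)$ be the group of permutations commuting with~$\theta$. Let $S_\theta \subset \MM$ consist of the injections whose restriction to the set of non-fixed points is isomorphic to~$\theta$. This set is $\MM$-stable. The injection shelf is the union of the $S_\theta$ over all non-surjective types.

\begin{theorem}\label{T:Inj}
Let $\Theta$ be a set of types, at least one of which misses infinitely many values. Put $S = \bigcup_{\theta \in \Theta} S_\theta$ and $E = \coprod_{\theta \in \Theta} B\Aut(\theta)$. Then $X_S \simeq \Omega\Sigma^2E_+$, and for any abelian group~$A$ one has
\[ H^k(S,A) \;\cong\; \bigoplus_{j=0}^{k} H^{k-j}(E^{\times j},A). \]
If $\Theta$ has only one element, then every shelf morphism from~$S$ to a rack is constant.
\end{theorem}

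\begin{proof}
The augmentation over~$\MM$ is full by Lemma~\ref{L:M}. Let $J_\theta$ be the set of injections from the domain of~$\theta$ to~$\NN$. It is a free left $\MM$-set of rank one, so $J_\theta \hq \MM$ is contractible. The group $\Aut(\theta)$ acts freely on~$J_\theta$, with quotient~$S_\theta$. Hence $S \hq \MM \simeq E$. Since $B\MM$ is contractible, $Y(\XX_{\MM,S}) \simeq \Sigma^2E_+$. Theorem~\ref{T:Fiber} and~\eqref{E:James} now give the first two assertions.

Theorem~\ref{T:Fiber} also identifies the homotopy fiber of $p\colon E_S \to X_S$ with~$E$. For a rack~$R$, the map $E_R \to X_R$ is a covering with fiber~$R$. By naturality, a morphism $S \to R$ factors through $\pi_0E = \Theta$.
\end{proof}

\begin{example}\label{Ex:Inj}
Let $\theta$ consist of infinitely many copies of the shift on~$\NN$ and one cycle of length $l \ge 2$. Then $\Aut(\theta) = \Sym(\NN) \times \ZZ/l$, and $\Sym(\NN)$ is acyclic~\cite{HM}. Thus $H_2(S_\theta,\ZZ) \cong \ZZ \oplus \ZZ/l$. The only rack quotient of~$S_\theta$ is a point, whose homology is torsion-free. So the reduction to a rack type from~\cite{Lebed} has no analogue for~$S_\theta$.
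\end{example}

\section{Shelves with a prescribed rack space}\label{S:Real}

We now show that Lemma~\ref{L:Fill} is the only restriction on the peripheral system of a shelf.

\begin{theorem}\label{T:Real}
For any peripheral system $\XX=(X,E,\partial)$ with $E \neq \emptyset$, there are a shelf~$S$ and a cartesian morphism $\XX_S \to \XX$. If the filling of~$\XX$ is contractible, this morphism is an equivalence.
\end{theorem}

The proof goes as follows.
\begin{description}
\item[Step 1] Approximate $\XX$, up to homology, by classifying spaces of groups.
\item[Step 2] Use injections to enlarge these groups to monoids with the correct homotopy types.
\item[Step 3] Show that the cosets of the resulting sub-monoids form an augmented shelf.
\item[Step 4] Identify the peripheral system of this augmentation with~$\XX$.
\end{description}

A map of connected spaces is \emph{acyclic} if its homotopy fiber has the integral homology of a point. A group~$A$ is \emph{acyclic} if $BA \to \pt$ is so. We rely on the following classical facts.
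\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Acyc} A map $Z \to Z'$ is acyclic if and only if it is a homology isomorphism with coefficients in every $\pi_1Z'$-module. It is then onto on~$\pi_1$, and we call the kernel on~$\pi_1$ its \emph{kernel}. Acyclic maps are stable under composition, homotopy pullback, and homotopy pushout~\cite{HH}.
\item\label{F:Univ} Let $Z \to Z'$ be acyclic with kernel~$P$. A map $Z \to W$ that kills~$P$ factors through~$Z'$, uniquely up to homotopy~\cite{HH}. In particular, two acyclic maps out of~$Z$ with the same kernel differ by a homotopy equivalence.
\item\label{F:KT} Every connected space receives an acyclic map from the classifying space of a group~\cite{KT}.
\item\label{F:Sym} For an infinite set~$\Omega$, the group $\Sym(\Omega)$ is acyclic~\cite{HM}. It is normally generated by any permutation moving $|\Omega|$ points~\cite{Baer}. In particular, any group~$G$ embeds into the acyclic group $\Sym(G \times \NN)$.
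\item\label{F:Amalg} The classifying space of an amalgamated product of groups, taken along injective homomorphisms, is the corresponding homotopy pushout \cite[Theorem~1B.11]{Hatcher}.
\end{enumerate}

Step~1 needs a relative form of~\ref{F:KT}, with some control of the kernel.

\begin{lemma}\label{L:KT}
Let $K$ be a group, and let $\kappa\colon BK \to X$ be a pointed map to a connected space. Then there are a group $G \supseteq K$ and an acyclic map $g\colon BG \to X$ such that $g$ extends~$\kappa$ up to homotopy and the kernel of~$g$ is generated by two acyclic subgroups.
\end{lemma}

\begin{proof}
Choose an acyclic map $BG_0 \to X$. The projection $Z = BK \times^h_X BG_0 \to BK$ is acyclic, so $Z$ is connected. Choose an acyclic map $B\Lambda \to Z$. We obtain homomorphisms $\Lambda \to K$ and $\Lambda \to G_0$, together with a homotopy between the two resulting maps $B\Lambda \to X$. The map $B\Lambda \to BK$ is acyclic.

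Embed $\Lambda$ into an acyclic group~$A$. The diagonal homomorphisms from~$\Lambda$ to $K \times A$ and to $G_0 \times A$ are injective. Put
\[ G_1 = (K \times A) *_\Lambda (G_0 \times A). \]
By~\ref{F:Amalg}, the maps to~$X$ and the homotopy between them define a map $g_1\colon BG_1 \to X$ extending~$\kappa$. Take coefficients in any $\pi_1X$-module. The map $B\Lambda \to B(K \times A)$ is a homology isomorphism, since both spaces map acyclically to~$BK$. By excision, $B(G_0 \times A) \to BG_1$ is one too. So is its composite with~$g_1$. Hence $g_1$ is acyclic. Denote its kernel by~$P_1$.

The homotopy fiber of~$g_1$ has the homology of a point, and its fundamental group maps onto~$P_1$. Applying~\ref{F:KT} to this fiber, we get an acyclic group~$A'$ and a surjection $\gamma\colon A' \to P_1$. Put $G = G_1 \times A'$, and let $g$ be the composite $BG \to BG_1 \to X$. It is acyclic. Its kernel $P_1 \times A'$ is generated by $1 \times A'$ and the graph of~$\gamma$, both isomorphic to~$A'$.
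\end{proof}

For Step~2, let $\II$ be the category of at most countable sets and injections. An \emph{$\II$-group} is a functor~$\Gamma$ from~$\II$ to groups and injective homomorphisms. The monoid~$\MM$ acts on $\Gamma(\NN)$ and fixes the subgroup $\Gamma(\emptyset)$ pointwise. Form the monoid
\[ N_\Gamma = \Gamma(\NN) \rtimes \MM, \qquad (x,m)(x',m') = (x\,(m \cdot x'),\,mm'). \]
By Thomason's theorem~\cite{Thomason}, $BN_\Gamma$ is naturally equivalent to the homotopy orbit space of~$\MM$ acting on $B\Gamma(\NN)$.

\begin{definition}
Let $P$ be a normal subgroup of a group~$G$. An $\II$-group~$\Gamma$ \emph{kills $P$ in~$G$} if $\Gamma(\emptyset)=G$ and the map $BG \to BN_\Gamma$ is acyclic with kernel~$P$.
\end{definition}

\begin{lemma}\label{L:Kill}
\leavevmode
\begin{enumerate}
\item For any acyclic group~$A$, some $\II$-group kills $A$ in~$A$.
\item Let $(K_j)$ be a family of subgroups of a group~$G$, and suppose that $\Gamma_j$ kills $P_j$ in~$K_j$. Then some $\II$-group containing all the~$\Gamma_j$ kills in~$G$ the normal closure of the~$P_j$.
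\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega = A \times \NN$. Define $\Gamma(F) = \Sym\big(\Omega \times (F \sqcup \{*\})\big)$ for $F \neq \emptyset$. Let $\Gamma(\emptyset)$ be the group~$A$, acting on $\Omega \times \{*\}$ by left translations. An injection $F \to F'$ acts by transporting permutations and extending them by the identity. Since $\Gamma(\NN)$ is acyclic, $BN_\Gamma$ has the homology of $B\MM \simeq \pt$.

The group $\pi_1BN_\Gamma$ is the universal group of the monoid~$N_\Gamma$. The image of~$\MM$ in it is trivial, because $\pi_1B\MM=1$. It is thus a quotient of~$\Gamma(\NN)$ in which $x = m \cdot x$ for all $x \in \Gamma(\NN)$ and $m \in \MM$. Take an~$x$ moving exactly the points of $\Omega \times \{0\}$, and an~$m$ with $m(0)=1$. By~\ref{F:Sym}, the element $x^{-1}(m \cdot x)$ normally generates~$\Gamma(\NN)$. So $BN_\Gamma$ is simply connected, hence contractible. This proves Point~1.

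For Point~2, let $\Gamma(F)$ be obtained from~$G$ by amalgamating each $\Gamma_j(F)$ along~$K_j$. By the normal form theorem for amalgams, $\Gamma$ is an $\II$-group containing the~$\Gamma_j$, and $\Gamma(\emptyset)=G$. By~\ref{F:Amalg}, the $\MM$-space $B\Gamma(\NN)$ is the homotopy pushout of
\[ BG \longleftarrow \textstyle\coprod_j BK_j \longrightarrow \coprod_j B\Gamma_j(\NN). \]
Homotopy orbits commute with homotopy pushouts. On the first two spaces $\MM$ acts trivially, and $B\MM$ is contractible. So $BN_\Gamma$ is the homotopy pushout of
\[ BG \longleftarrow \textstyle\coprod_j BK_j \longrightarrow \coprod_j BN_{\Gamma_j}. \]
The map $BG \to BN_\Gamma$ is then acyclic by~\ref{F:Acyc}, and van Kampen's theorem gives its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Real}]
Denote by~$E_i$ the components of~$E$.

\emph{Step 1.} Lemma~\ref{L:KT}, with $K$ trivial, gives acyclic maps $h_i\colon BH_i \to E_i$ whose kernels~$Q_i$ are generated by acyclic subgroups. After choosing paths to the base point of~$X$, the maps $\partial(h_i \times \Id)\colon BH_i \times S^1 \to X$ assemble into a pointed map $BK \to X$, where $K$ is the free product of the groups $H_i \times \ZZ$. Apply Lemma~\ref{L:KT} again. We obtain a group~$G$ containing every $H_i \times \ZZ$, and an acyclic map $g\colon BG \to X$ satisfying
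\begin{equation}\label{E:Restr}
g|_{BH_i \times S^1} \simeq \partial(h_i \times \Id).
\end{equation}
Its kernel~$P$ is generated by acyclic subgroups, and contains the~$Q_i$ by~\eqref{E:Restr}. Let $\mu_i \in G$ be the generator of the $i$th copy of~$\ZZ$.

\emph{Step 2.} By both points of Lemma~\ref{L:Kill}, some $\II$-group~$\HH_i$ kills $Q_i$ in~$H_i$. Then $\HH_i \times \ZZ$ kills $Q_i$ in $H_i \times \ZZ$. Apply Point~2 to these $\II$-groups, together with those provided by Point~1 for the acyclic subgroups generating~$P$. We get an $\II$-group~$\Gamma$ that contains every $\HH_i \times \ZZ$ and kills $P$ in~$G$. Put $N = N_\Gamma$.

Split $\NN$ into two infinite sets $F_0$ and~$F_1$. Let $\MM_0 \subset \MM$ consist of the injections fixing~$F_1$ pointwise; they map $F_0$ into itself. Consider the sub-monoids
\[ C_i = \HH_i(F_0) \rtimes \MM_0 \;\subseteq\; N. \]
A bijection $F_0 \cong \NN$ identifies $C_i$ with~$N_{\HH_i}$. So the inclusions $\iota\colon BG \to BN$ and $\iota_i\colon BH_i \to BC_i$ are acyclic, with kernels $P$ and~$Q_i$. By~\ref{F:Univ}, there are homotopy equivalences
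\begin{equation}\label{E:fe}
f\colon BN \to X, \quad e_i\colon BC_i \to E_i \qquad\text{with}\qquad f\iota \simeq g, \quad e_i\iota_i \simeq h_i.
\end{equation}
Next, choose an $\alpha \in \MM$ that fixes~$F_0$ pointwise and misses infinitely many values, and put
\[ \nu_i = (\mu_i,\alpha) \in N. \]
The injection~$\alpha$ commutes with~$\MM_0$ and acts trivially on $\HH_i(F_0)$. The element~$\mu_i$ commutes with $\HH_i(F_0)$ and is fixed by~$\MM$. Hence $\nu_i$ commutes with every element of~$C_i$.

\emph{Step 3.} Let $U = \Gamma(\NN) \rtimes \Sym(\NN)$ be the group of units of~$N$. We claim that, for each~$i$, the sets $uC_i$ with $u \in U$ form a partition of~$N$.

Take $(x,m) \in N$. The complement of $m(F_1)$ is infinite, so some permutation~$\sigma$ agrees with~$m$ on~$F_1$. Then $(x,m) = (x,\sigma)(1,\sigma^{-1}m)$ lies in~$UC_i$. Now suppose that a unit $(x,\sigma)$ satisfies $(x,\sigma)(y',m') = (y,m)$, with $(y,m)$ and $(y',m')$ in~$C_i$. The equality $\sigma m'=m$ forces $\sigma \in \MM_0$, and then $x = y\,(\sigma \cdot y')^{-1}$ lies in $\HH_i(F_0)$. So $(x,\sigma)$ is a unit of~$C_i$. Consequently, if $uC_i$ meets $u'C_i$, then $u^{-1}u'$ is a unit of~$C_i$ and the two sets coincide. This proves the claim, and shows that $N$ is a free right $C_i$-set.

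Let $S_i = N \times_{C_i} \pt$ be the set of these cosets, with its left $N$-action. Define
\[ S = \coprod_i S_i, \qquad \varepsilon(uC_i) = u\,\nu_i\,u^{-1}. \]
The map~$\varepsilon$ is well defined since $\nu_i$ centralizes~$C_i$. Take $n \in N$ and $a = uC_i$. Write $nu = u'c$ with $u' \in U$ and $c \in C_i$, so that $n \cdot a = u'C_i$. Then
\[ n\,\varepsilon(a) = u'c\,\nu_i\,u^{-1} = u'\nu_i\,c\,u^{-1} = u'\nu_i\,u'^{-1}\,n = \varepsilon(n \cdot a)\,n. \]
This is~\eqref{E:Aug2}. So $a \op b = \varepsilon(a) \cdot b$ makes $S$ a shelf augmented over~$N$.

This augmentation is full. Indeed, fix an index~$i$, which exists since $E \neq \emptyset$. Given $(x,m) \in N$, Lemma~\ref{L:M} provides a permutation~$\sigma$ with $\alpha m = \sigma\alpha$. Then
\[ \nu_i\,(x,m) = \big(\mu_i\,(\alpha \cdot x)\,\mu_i^{-1},\,\sigma\big)\,\nu_i. \]
Thus, modulo the relation $\nu_i=1$, every element of~$N$ equals a unit.

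\emph{Step 4.} The space $B(\pt,N,N)$ is a contractible free right $N$-CW complex. By Step~3, it is also free over~$C_i$, and its quotient by~$C_i$ is $S_i \hq N$. So the map $BC_i \to S_i \hq N$, which regards the elements of~$C_i$ as endomorphisms of the object $C_i \in S_i$, is a homotopy equivalence.

The restriction $\partial_i\colon BC_i \times S^1 \to BN$ of~$\partial_N$ is given by the element $\varepsilon(C_i)=\nu_i$. In other words, it is induced by the homomorphism $C_i \times \NN \to N$, $(c,k) \mapsto c\,\nu_i^k$, and by the standard equivalence $S^1 \to B\NN$. On $H_i \times \NN$, this homomorphism is
\[ (y,k) \longmapsto (y\mu_i^k,\,\alpha^k) \;\in\; G \times \MM \;\subseteq\; N. \]
Since $B\MM$ is contractible, the second coordinate does not affect the homotopy class of the induced map. Using \eqref{E:fe} and~\eqref{E:Restr}, we find
\[ f\partial_i(\iota_i \times \Id) \;\simeq\; g|_{BH_i \times S^1} \;\simeq\; \partial(e_i \times \Id)(\iota_i \times \Id). \]
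The map $\iota_i \times \Id$ is acyclic, so the uniqueness in~\ref{F:Univ} gives $f\partial_i \simeq \partial(e_i \times \Id)$. Hence $\XX_{N,S}$ is equivalent to~$\XX$. Theorem~\ref{T:Fiber} completes the proof.
\end{proof}

\begin{remark}
If $X$ and~$E$ are countable CW complexes with a contractible filling, then $S$ can be chosen countable. Indeed, $X_S$ and~$E_S$ are directed unions over the countable sub-shelves of~$S$. Choose a chain $S^0 \subseteq S^1 \subseteq \cdots$ of these such that $S^0$ carries all homotopy classes of both spaces, and every class of~$S^j$ that dies in~$S$ already dies in~$S^{j+1}$. Then take the union.
\end{remark}

Lemma~\ref{L:Fill} and Theorem~\ref{T:Real} give the characterization in Point~2 of Theorem~A; the case $E=\emptyset$ corresponds to the empty shelf. The first two examples below complete that point.

\begin{example}
Let $Q$ be a topological rack, or more generally a topological shelf. Its singular $n$-simplices form a shelf~$Q_n$. Realizing the simplicial object $n \mapsto \XX_{Q_n}$, one gets a peripheral system~$\XX_Q$, whose first term is by definition the rack space of~$Q$. Its filling is the realization of a levelwise contractible simplicial space, and is thus contractible. So $\XX_Q$ is equivalent to $\XX_S$ for a \emph{discrete} shelf~$S$.
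\end{example}

\begin{example}\label{Ex:Link}
By a \emph{link} we mean a compact smooth $n$-manifold~$K$, neatly embedded in the ball~$D^{n+2}$, with a trivialized normal bundle. It is assumed to avoid a base point chosen on the boundary sphere. Its exterior~$X_K$ and the boundary $K \times S^1$ of its tubular neighborhood form a peripheral system $\XX_K = (X_K,K,\partial_K)$, whose filling is~$D^{n+2}$. So $\XX_K$ is equivalent to the peripheral system of a shelf. A knot $S^n \subset S^{n+2}$ gives a \emph{long knot} $K \cong D^n$ with the same exterior: remove a small open ball centered on the knot.

Racks do not suffice here. For a rack~$R$ with structure group~$G$, the monoid $X_R(G)$ is the universal cover of~$X_R$. Deck transformations are translations in this connected monoid, so they act trivially on homology. On the other hand, if a knot has group $\ZZ = \langle t \rangle$, then the Wang sequence shows that $t-1$ acts invertibly on the reduced homology of the universal cover of its exterior. Such an exterior is therefore not the rack space of any rack, unless it is a homotopy circle.
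\end{example}

\begin{example}
For any space~$E$, take the quotient map $\partial\colon E \times S^1 \to \Sigma E_+$. The filling $E_+ \wedge D^2$ is contractible. Choosing for~$E$ a wedge of Moore spaces, one sees that any sequence of abelian groups occurs as $H_2(S,\ZZ), H_3(S,\ZZ), \ldots$ for a shelf~$S$ with a single orbit.
\end{example}

\section{Knot-theoretic aspects of general shelves}\label{S:Links}

For a general shelf, the set of colorings of a link diagram changes under Reidemeister moves. We replace it with a space that depends on the link only.

\begin{definition}
For a link~$K$ and a peripheral system $\XX=(X,E,\partial)$, let
\[ \Col(K,\XX) = \Map_*(X_K,X) \times^h_{\Map(K \times S^1,\,X)} \Map(K,E) \]
be the space of morphisms $\XX_K \to \XX$. The \emph{space of colorings} of~$K$ by a shelf~$S$ is $\Col(K,S) = \Col(K,\XX_S)$. If $K$ is closed and $n$-dimensional, then $X_K$ contains the sphere~$\partial D^{n+2}$, and a class $\phi \in H^{n+1}(S,A)$ defines the locally constant \emph{weight}
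\[ w_\phi\colon \Col(K,S) \to A, \qquad (f,e,h) \mapsto \big\langle f^*\phi,\,[\partial D^{n+2}] \big\rangle. \]
\end{definition}

An isotopy of framed links, fixed on the boundary sphere, induces an isomorphism of their peripheral systems. So the space $\Col(K,S)$, together with its weights, is an invariant of~$K$. To compute it, one may use any full augmentation:

\begin{lemma}\label{L:Col}
A cartesian morphism $\XX \to \XX'$ induces a weak equivalence $\Col(K,\XX) \to \Col(K,\XX')$ for every link~$K$.
\end{lemma}

\begin{proof}
For a pointed connected space~$W$, let $c(W)$ be the system $(W,W,\mathrm{pr})$, where $\mathrm{pr}$ is the projection. A morphism from a system to $c(W)$ amounts to a pointed map from its filling to~$W$. This has two consequences. First, $\Col(K,c(W)) \cong \Map_*(D^{n+2},W)$ is contractible. Second, there are canonical morphisms $\XX \to c(Y)$ and $\XX' \to c(Y')$, where $Y$ and~$Y'$ are the fillings. By Lemma~\ref{L:Cube}, $\XX$ is the termwise homotopy pullback of $\XX' \to c(Y') \leftarrow c(Y)$. Homotopy pullbacks commute with each other and with mapping spaces. Hence
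\[ \Col(K,\XX) \;\simeq\; \Col(K,\XX') \times^h_{\Col(K,c(Y'))} \Col(K,c(Y)) \;\simeq\; \Col(K,\XX'). \qedhere \]
\end{proof}

Let us recall the classical notions. The \emph{fundamental rack}~$Q_K$ of a link is the set of components of the homotopy fiber of $p\colon K \to X_K$. Each of its elements has a meridian in $\pi_1X_K$, through which it acts on~$Q_K$. The meridian map identifies $\pi_1X_K$ with the structure group of~$Q_K$~\cite{FR}. An \emph{$S$-coloring} of a co-oriented planar link diagram assigns elements of~$S$ to its arcs. At each crossing, an arc colored~$b$ must become $a \op b$ when it passes under an arc colored~$a$ in the direction of the co-orientation of the latter. The \emph{Boltzmann weight} of a coloring with respect to a $2$-cocycle~$\phi$ is the sum of the terms $\pm\phi(a,b)$ over all crossings, the sign being that of the crossing~\cite{CJKLS}.

\begin{theorem}\label{T:Links}
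Let $S$ be a shelf.
\begin{enumerate}
\item Let $K$ be a classical link with the blackboard framing of a diagram. Every $S$-coloring of this diagram defines a point of $\Col(K,S)$, at which $w_\phi$ equals the Boltzmann weight.
\item If $S$ is a rack, then the components of $\Col(K,S)$ are weakly contractible, and correspond bijectively to the rack morphisms $Q_K \to S$. For a classical link, each component contains exactly one of the points from Point~1.
\item If $S$ is finite with rack type~$R$, then the inclusion $\Col(K,R) \to \Col(K,S)$ is a weak equivalence compatible with weights. For a Laver table, $\Col(K,A_n)$ is weakly contractible.
\item For any peripheral system~$\XX$ with $E \neq \emptyset$, there is a shelf~$S'$ such that $\Col(K,S') \simeq \Col(K,\XX)$ for all links~$K$ of all dimensions.
\end{enumerate}
\end{theorem}

\begin{proof}
For Point~1, we extend to the exterior the map that a colored diagram defines on the plane~\cite{FRS}. Identify $D^3$ with a cube whose base point is on the top face. Thicken $K$ to a tube with rectangular cross-sections, lying over a narrow band around the diagram. Let $t \in [0,1]$ be the horizontal coordinate across the band, increasing along the co-orientation. Arrange the bands to cross at right angles.

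Define $f\colon X_K \to X_S$ by looking upwards. A point with no tube above it goes to the base point. A point lying under exactly one piece of tube, colored~$a$, goes to $[a,t]$. A point lying under both pieces at a crossing goes to $[a,t_1][b,t_2]$. Here $a$ and~$t_1$ refer to the upper piece, and $b$ is the color of the lower piece on the side $t_1=0$. The relation $[a,1][b,t] = [a \op b,t]$ in~$X_S$ is the coloring rule, so $f$ is continuous. Similarly, let $e\colon K \to E_S$ send a point to its color, except under a crossing, where it takes the value $[a,t_1]\,b$. On the cross-section over $x \in K$, the map~$f$ equals $\partial_S(e(x),t)$ along the bottom side and is constant along the other three sides. Collapsing these three sides gives a homotopy~$h$, and hence a point of $\Col(K,S)$.

The map~$f$ sends the square of the bottom face lying below a crossing onto the $2$-cell $(a,b)$. With the appropriate orientation of~$\partial D^3$, its degree there is the sign of the crossing. The rest of~$\partial D^3$ goes to the $1$-skeleton. So $w_\phi$ is the Boltzmann weight.

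For Point~2, let $G$ be the structure group of~$S$. By Theorem~\ref{T:Fiber} and Lemma~\ref{L:Col}, we may replace $\XX_S$ with $\XX_{G,S}$. The space $\Map_*(X_K,BG)$ is weakly equivalent to the set of homomorphisms $\rho\colon \pi_1X_K \to G$. The free loop space of~$BG$ is $G \hq G$, for the conjugation action, and the adjoint of~$\partial_G$ is the covering map $S \hq G \to G \hq G$ induced by~$\varepsilon$. So, for a fixed~$f$, the space of pairs $(e,h)$ is weakly equivalent to the set of lifts of $K \to G \hq G$ along this covering. Such a lift is a $\rho$-equivariant map $\chi\colon Q_K \to S$ for which $\varepsilon(\chi(x))$ is the image under~$\rho$ of the meridian of~$x$, for all $x \in Q_K$. Since $\pi_1X_K$ is the structure group of~$Q_K$, the pairs $(\rho,\chi)$ correspond bijectively to the rack morphisms~$\chi$.

The morphism~$\chi$ attached to $(f,e,h)$ is the map induced on the components of the homotopy fibers of~$p$. In the classical case, the generator of~$Q_K$ corresponding to an arc is represented by a vertical path from this arc to the top face. For a point constructed above, $f$ is constant along this path, so $\chi$ sends the generator to the color of the arc. We recover the usual bijection between diagram colorings and morphisms $Q_K \to S$~\cite{FR}.

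For Point~3, recall from \cite[Theorem~2]{Lebed} that $R$ is a sub-rack of~$S$ onto which some product of translations retracts~$S$. By Lemma~\ref{L:Fill}, this product induces maps homotopic to the identity of $X_S$ and of~$E_S$. So $\XX_R \to \XX_S$ is an equivalence. The rack type of~$A_n$ is a point~\cite{Lebed}, to which Point~2 applies.

Point~4 combines Theorem~\ref{T:Real} with Lemma~\ref{L:Col}.
\end{proof}

\begin{example}
Take a pointed connected space~$X$ and a conjugacy class~$\mathcal C$ in $\pi_1X$. Let $E$ be the space of free loops in the class~$\mathcal C$, and let $\partial$ be the evaluation. Theorem~\ref{T:Links} provides a shelf whose space of colorings, for any link~$K$, is equivalent to the space of pointed maps $X_K \to X$ sending all meridians into~$\mathcal C$. For $X=BG$, this role is played by the conjugation rack $\mathcal C \subseteq G$. Thus shelves allow one to replace representations of the link group with maps from the link exterior to an arbitrary space.
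\end{example}

Call a coloring $(f,e,h)$ \emph{cyclic} if $f$ factors through a circle up to homotopy. The following corollary completes the proof of Theorem~A.

\begin{corollary}
Let $K$ be the long knot associated with a smooth knot $S^n \subset S^{n+2}$, $n \ge 1$. The knot is topologically trivial if and only if all colorings of~$K$ by all shelves are cyclic. For every $n \ge 3$, there are non-trivial knots whose colorings by racks are all cyclic.
\end{corollary}

\begin{proof}
A knot is topologically trivial if and only if its exterior is a homotopy circle: see \cite{Papa} for $n=1$, \cite{FQ} for $n=2$, and \cite{Stallings} for $n \ge 3$. In this case all colorings are cyclic. Conversely, Example~\ref{Ex:Link} gives a coloring $\XX_K \to \XX_S$ which is an equivalence. If it is cyclic, then $X_K$ is a homotopy retract of a circle. Since $H_1(X_K,\ZZ) \cong \ZZ$, it is then a homotopy circle.

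For $n \ge 3$ there are non-trivial knots with group~$\ZZ$~\cite{Stallings}. For such a knot, the abelianization map $X_K \to S^1$ gives a morphism from~$\XX_K$ to the system $(S^1,\pt,\Id)$ of the long unknot. It induces an isomorphism of fundamental racks. By Point~2 of Theorem~\ref{T:Links}, every coloring of~$K$ by a rack factors through this morphism up to homotopy, and is therefore cyclic.
\end{proof}

\end{document}
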